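# The Hamiltonian structure of the discrete KP equation is unique

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kisisel constructed a Poisson bracket for Gieseker's discrete KP equation on an $N\times M$ torus and suggested that the equation has no bi-Hamiltonian structure. For coprime $N\ge3$, $M\ge2$, we determine all rational bivector fields preserved by the flow. We deduce that Kisisel's bracket is the only homogeneous polynomial Hamiltonian structure. It has a nontrivial compatible polynomial bracket preserved by the flow only on the $3\times2$ torus, where we construct one. Both results are cases of sharp criteria for difference operators of higher order.

## 1. Introduction

### The system

We work over $\mathbb C$. Fix $N\ge3$ and positive integers $k_0,\dots,k_{\ell-1}$ whose sum $M\ge2$ is prime to $N$. Let $T$ be the shift in $n$. Let $\mathcal P\cong\mathbb C^{2NM}$ be the space of tuples of $N$-periodic operators
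$$L_m=T^{k_m}+\sum_{-k_m\le i<k_m}A_{m,i}(n)T^i,\qquad m\in\mathbb Z/\ell .$$
Define a vector field $X$ on $\mathcal P$ by
$$\dot L_m=L_m(T+u_m)-(T+u_{m+1})L_m. \tag{1}$$
The periodic sequences $u_m$ are determined, up to a common constant, by requiring the leading coefficients to remain $1$. Indeed, this prescribes differences $u_{m+1}(n)-u_m(n+k_m)$ with sum zero, and the links between $(n,m+1)$ and $(n+k_m,m)$ form a single cycle.

If all $k_m=1$, then $L_m=T-A-BT^{-1}$ and (1) is the **discrete KP equation** of [Gi, K1, K2]. The case $\ell=1$ is the band matrix system of [MM].

Put $\deg A_{m,i}=k_m-i$, and let $E$ be the Euler field of this grading. Tensors are graded by the Lie derivative along $E$, so $\deg X=1$.

Identify periodic operators with $N\times N$ matrices over $\mathbb C[\alpha^{\pm1}]$, where $\alpha=T^N$. Put $L=L_{\ell-1}\cdots L_0$. Then
$$f=\det(\beta-L)=\beta^N+\sum_{v\in I}c_vx^v-\alpha^{-M}\prod_m p_m(\alpha).$$
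Here $x^{(i,j)}=\alpha^i\beta^j$, and $p_m=\pm\alpha^{k_m}\det L_m$ is monic of degree $2k_m$. The set $I$ consists of the $g=(N-1)M$ interior lattice points of the triangle $\Delta$ with vertices $(\pm M,0)$ and $(0,N)$.

Let $R$ be the polynomial ring in the $c_v$ and the non-leading coefficients of the $p_m$, and let $K$ be its fraction field. For a bivector $P$, write $P\,dF$ for the vector field $\{F,\cdot\}$.

### Previous results

For discrete KP, Kisisel constructed a polynomial Poisson bracket of degree $0$ for which $X$ is Hamiltonian and the coefficients of $f$ commute [K2, Theorems 4.1, 6.4]. For $M\ge3$ he showed that no polynomial bracket projects to the linear bracket of [MM] on band matrices [K2, Theorem 6.5]. He left $M=2$ open, and suggested that a bi-Hamiltonian structure is absent "for fundamental reasons".

The existence statement has since been greatly generalized, through dimer models [GK], loop groups [FM] and Poisson–Lie groups of difference operators [Iz, Wa]. These methods give a bracket $\pi$ of degree $0$ for every system (1). We recall it in §2 and do not claim it as new. Poisson structures on a surface containing the spectral curve give further compatible brackets [Bt, HH]; see [GI] for the comparison with dimers.

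These works construct brackets but do not show that there are no others. In that direction, Bogoyavlenskij [Bo] classified smooth invariant Poisson structures near a Liouville torus, and Boualem and Brouzet [BB] showed that generic smooth integrable systems are not bi-Hamiltonian. Tsiganov [Ts] computed invariant bivectors of particular small systems within a fixed ansatz. To my knowledge, Kisisel's Theorem 6.5 has remained the best non-existence result for discrete KP.

### New results

Put $X_v=\pi\,dc_v$. For $N|i|<M$, the shear $\beta\mapsto\beta+t\alpha^i$ of the spectral curve induces a rational vector field $S_i$ on $\mathcal P$ (§2). For $N|i|\le M+1$ we construct in §4 a rational bivector $\pi_i$ attached to $\alpha^{i+1}\partial_\alpha\wedge\partial_\beta$.

**Theorem A.** *The rational first integrals of $X$ form the field $K$, and the polynomial ones form $R$. The rational vector fields commuting with $X$ have $K$-basis $\{X_v,S_i\}$. The rational bivectors preserved by $X$ have the $K$-basis consisting of*
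$$\pi,\qquad \pi_i\quad(N|i|\le M+1),\qquad E\wedge X,$$
*and the wedge products of pairs from $\{X_v,S_i\}$.*

A *partner* of $\pi$ is a polynomial Poisson bracket that is compatible with $\pi$ and preserved by $X$. Call it *trivial* if it has the form
$$P=C\pi+\mu\,E\wedge X+\sum u_{vv'}X_v\wedge X_{v'}, \tag{2}$$
where $\mu,u_{vv'}\in R$ and $C\in R$ is a Casimir of $\pi$.

Such terms cannot be excluded, since $C\pi$, $X_v\wedge X_{v'}$ and $E\wedge X$ (cf. [Ho]) are always partners. For (2) we have $P\,dF=C\,\pi\,dF+\mu E(F)X$ for every first integral $F$. A Lenard–Magri recursion through $X$ therefore produces only multiples of $X$.

**Theorem B.** *Let $\kappa=M-\max_m k_m$.*

*(a) If $N\kappa>M$, every polynomial bivector preserved by $X$ is a constant multiple of $\pi$ plus terms of positive degree. Hence, up to a scalar, $\pi$ is the only homogeneous polynomial Poisson bracket for which $X$ has a polynomial Hamiltonian.*

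*(b) If $N\kappa>M+1$, every partner of $\pi$ is trivial.*

*(c) Both bounds are sharp. If $N\kappa\le M+1$, there is a nontrivial partner of degree $N\kappa-M$. If $N\kappa<M$, then $X$ has a polynomial Hamiltonian for this partner.*

The case $N\kappa=M$ cannot occur. The first statement of (a) assumes neither the Jacobi identity nor compatibility.

**Corollary.** *For discrete KP with coprime $N\ge3$, $M\ge2$, Kisisel's bracket is the unique homogeneous polynomial Hamiltonian structure, up to a scalar. It has a nontrivial partner if and only if $(N,M)=(3,2)$.*

Indeed, here $\kappa=M-1$, and (a) identifies Kisisel's bracket with $\pi$. Part (a) also settles the open case $M=2$: a lift of the linear bracket of [MM] would be invariant and of degree $-2$.

We do not treat $N=2$, or inhomogeneous pencils that do not contain $\pi$.

Theorem A uses the cubic condition of Donagi and Markman [DM] and a symmetrizer lemma in the spirit of Donagi [Do]. The proof of B(b) makes precise Kisisel's remark that linear motions of the curve do not lift to linear motions of the variables.

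## 2. Preliminaries

### The bracket

Let $\mathcal D_k$ be the space of periodic operators with $T$-degrees in $[-k,k]$. Let $\operatorname{Tr}$ be the constant term in $\alpha$ of the matrix trace, and use it to define gradients. Put $\mathbf r(G)=G_{>0}-G_{<0}$, where subscripts refer to $T$-degree. The Sklyanin bracket on $\mathcal D_k$ has Hamiltonian fields
$$\dot\Lambda=\mathbf r(\Lambda\nabla F)\Lambda-\Lambda\,\mathbf r(\nabla F\,\Lambda). \tag{3}$$

We use the following standard facts [Iz]. This is a Poisson bracket. Multiplication of operators and the inclusions $\mathcal D_k\subset\mathcal D_{k+1}$ are Poisson maps. So are $T\mapsto\lambda T$ and left and right multiplication by invertible periodic sequences.

Two further facts follow at once from (3).

* The coefficients of $\det\Lambda$ are Casimirs.
* If $y$ is the coefficient of $T^{\pm k}$ at site $n$, then $\log y$ has Hamiltonian field $\pm(\varepsilon_n\Lambda-\Lambda\varepsilon_{n\pm k})$. Here $\varepsilon_n$ is the indicator of $n+N\mathbb Z$.

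Let $\Pi$ be the product bracket on $\mathcal M=\prod_m\mathcal D_{k_m}$. The product $C_m$ of the $N$ leading coefficients of $L_m$ is a Casimir. Let $\mathbf G$ be the group of gauge transformations $L_m\mapsto\gamma_{m+1}L_m\gamma_m^{-1}$ by periodic sequences $\gamma_m$ with equal determinants. By the single-cycle property, each $\mathbf G$-orbit in $\{C_m=1\ \forall m\}$ meets $\mathcal P$ exactly once. So $\Pi$ reduces to a polynomial bracket $\pi$ of degree $0$ on $\mathcal P$. The coefficients of the $p_m$ are Casimirs of $\pi$.

Let $L^{(m)}$ be the cyclic rotation of the product $L$ whose rightmost factor is $L_m$. Choose $i,j$ with $Ni+Mj=1$ and $0<j<N$. The function $\operatorname{Tr}(\alpha^iL^j)/j$ generates
$$\dot L_m=\mathbf r(G_{m+1})L_m-L_m\mathbf r(G_m),\qquad G_m=\alpha^i(L^{(m)})^j=T+\cdots .$$
Since $\mathbf r(G)+G$ is $2G_{>0}$ plus a sequence, and $G_{m+1}L_m=L_mG_m$, this field reduces to $-2X$. Thus $X$ is Hamiltonian for $\pi$, with a Hamiltonian of degree $1$ in $R$.

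### The triangle

Row $j$ of $I$, for $1\le j<N$, consists of the $(i,j)$ with $|i|\le r_j=\lfloor M(N-j)/N\rfloor$. Put $r=r_{N-1}$ and $r'=\lfloor(M+1)/N\rfloor$. The $r_j$ are nonincreasing, and
$$r_j+r_{N-j}=M-1,\qquad r'\le r+1\le r_1 .$$
The last inequality holds because $r\le(M-1)/3$.

For $v=(i,j)$, the degree of $c_v$ is $d_v=NM-Ni-Mj$. Exactly one $v_0\in I$ has $d_{v_0}=1$, and its abscissa is positive. We also fix $w=(-r_1,1)\in I$.

Let $V$ be the span of the $x^v$ with $v\in I$, and $V'$ the span of those with $v\ne v_0$. Write $f=\sum f_j(\alpha)\beta^j$; the symbols $f_\alpha,f_\beta$ denote partial derivatives. Let $U_k$ be the space of Laurent polynomials in $\alpha$ with exponents in $[-k,k]$. Comparing highest exponents gives, for coefficients in $K$,
$$\sigma\in U_{r'},\quad h\in U_r,\quad \sigma\alpha^{-r_1}=hf_1\quad\Longrightarrow\quad \sigma=h=0. \tag{4}$$

### Jacobians

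Let $\mathcal B=\operatorname{Spec}R$. Let $\mathcal B^\circ$ be the open set where $f_0$ has $2M$ distinct nonzero roots and $\{f=0\}\subset\mathbb C^*\times\mathbb C$ is smooth. It contains a *Fermat point*, where $f=\beta^N-\alpha^M-\alpha^{-M}$.

We identify a tangent vector $\xi$ to $\mathcal B^\circ$ with $\xi f$. The tangent space is then the span $W$ of the monomials of $\Delta$ other than $\beta^N$ and $\alpha^M$.

The curve is completed by two points $\infty_\pm$, where $\alpha^{\pm1}$ has a pole of order $N$ and $\beta$ a pole of order $M$. Riemann–Hurwitz at the Fermat point shows that its genus is $g$. The holomorphic differentials are
$$\Omega(\omega)=\frac{\omega\,d\alpha}{\alpha\beta f_\beta},\qquad\omega\in V.$$
At $\infty_+$ choose the coordinate $z$ with $\alpha=z^{-N}$ and $\beta\sim z^{-M}$. Then $\Omega(x^v)\sim-z^{d_v-1}dz$.

Let $\mathcal J\to\mathcal B^\circ$ be the family of Jacobians, identified with $\operatorname{Pic}^g$ using $\infty_+$. Let $Y_v$ be the translation-invariant vertical fields dual to the $\Omega(x^v)$. The next lemma is the correspondence of [MM, Gi, K1], in the form we need.

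**Lemma 1.** *There is a birational map $\mathcal J\dashrightarrow\mathcal P$ over $\mathcal B$ under which $X=\pm Y_{v_0}$ and $E$ is induced by $(\alpha,\beta)\mapsto(\lambda^N\alpha,\lambda^M\beta)$.*

*Proof.* Let $D_m$ be the divisor $\beta=p_m=0$, and put $n_m=k_0+\dots+k_{m-1}$. For a general line bundle $\mathcal L$ of degree $g$, the bundle
$$\mathcal L_{n,m}=\mathcal L\big((n_m+n)\infty_++(n_m-n)\infty_--D_0-\dots-D_{m-1}\big)$$
has a unique section $\Psi(n,m)\sim z^{-n-n_m}$. Uniqueness gives $\Psi(n+N,m)=\alpha\Psi(n,m)$ and $\Psi(n,\ell)=\beta\Psi(n,0)$.

The difference $\Psi(n,m+1)-\Psi(n+k_m,m)$ is a section of $\mathcal L_{n,m}((k_m-1)\infty_++k_m\infty_-)$. The $\Psi(n+i,m)$ with $-k_m\le i<k_m$ form a basis of these sections. This defines operators with $\Psi(\cdot,m+1)=L_m\Psi(\cdot,m)$. Their characteristic polynomial is $f$, and $\det L_m$ vanishes at the roots of $p_m$.

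The operators determine the function $\Psi(1,0)/\Psi(0,0)$, whose polar divisor represents $\mathcal L(\infty_+)$. So the map is generically injective. Both spaces have dimension $2NM$, so it is birational. Rescaling $z$ gives the statement about $E$.

Finally, twist $\mathcal L$ by the transition function $e^{t/z}$, so that $\Psi\sim e^{t/z}z^{-n-n_m}$. The velocity of this flow is $\Omega\mapsto\pm\operatorname{Res}_{\infty_+}z^{-1}\Omega$, which is $\pm Y_{v_0}$. Uniqueness gives $\dot\Psi=(T+u_m)\Psi$, so the flow is $-X$. ∎

The shears induce vector fields $S_i$ on $\mathcal J$, for $|i|\le r$, with $S_if=\alpha^if_\beta$. They preserve $z$, so they commute with $X$.

### Periods

A period $\operatorname{Per}(\eta)$ of $\Omega(\eta)$ is, up to a constant, an integral of $\eta\,d\alpha\,d\beta/(\alpha\beta f)$ over a tube. Hence its derivative $\partial_u\operatorname{Per}(\eta)$ along $f+tu$ depends only on the product $u\eta$. For $h\in U_r$ put $\theta_h\eta=h\beta\,\partial_\beta(\eta/\beta)$, and note that $\theta_hV\subset V'$. Integration by parts and scaling give
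$$\begin{aligned}\partial_{hf_\beta}\operatorname{Per}(\eta)&=-\operatorname{Per}(\theta_h\eta),\\ \partial_{\alpha f_\alpha}\operatorname{Per}(\eta)&=-\operatorname{Per}(\alpha\partial_\alpha\eta),\\ E\operatorname{Per}(x^v)&=-d_v\operatorname{Per}(x^v).\end{aligned}\tag{5}$$

Let $\omega_1,\dots,\omega_g\in V$ give a normalized basis of differentials, with period matrix $\tau$. Define a trilinear form by $Q(u;\omega_i,\omega_j)=\partial_u\tau_{ij}$. It is the pairing of the Kodaira–Spencer class of $u$ with a product of two differentials.

Lift $u$ to the curve by keeping $\alpha$ fixed away from $f_\beta=0$, and by keeping $\beta$ fixed near $f_\beta=0$. The two lifts differ by $(u/f_\alpha)\partial_\alpha$. So, up to a nonzero constant,
$$Q(u;\eta,\zeta)=\sum_{f=f_\beta=0}\operatorname{Res}\frac{u\eta\zeta\,d\alpha}{\alpha^2\beta^2f_\alpha f_\beta^2}. \tag{6}$$
This vanishes for $u=\alpha f_\alpha$, $u=Ef$ and $u=S_if$, since these directions do not change the curve.

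## 3. The symmetrizer lemma

Call $a\in\operatorname{Hom}(V,W)$ a *symmetrizer* if $Q(a(\omega);\eta,\zeta)$ is symmetric in $\omega,\eta,\zeta$.

Let $s=s_0+\sigma/\beta$, with $s_0$ a scalar and $\sigma\in U_{r'}$. Then $s\omega$ is supported in $\Delta$ for all $\omega\in V$. Define $[s\omega]\in W$ by adding the multiple of $\alpha f_\alpha$ that removes the term $\alpha^M$. No correction is needed when $\omega\in V'$.

**Lemma 2.** *At a general point of $\mathcal B^\circ$, the symmetrizers are exactly the maps*
$$a(x^v)=[sx^v]+\lambda_vf_\beta+\mu_v\,Ef,\qquad \lambda_v\in U_r,\quad\mu_v\in\mathbb C, \tag{7}$$
*and $s,\lambda_v,\mu_v$ are uniquely determined.*

*Proof.* By (6), these maps are symmetrizers everywhere. By semicontinuity it suffices to prove the lemma at the Fermat point.

There $(\alpha f_\alpha)^2=M^2(\beta^{2N}-4)$ on the curve. For $u\eta\zeta=\alpha^i\beta^j$, the form in (6) is a constant times
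$$\frac{\alpha^i\beta^{j-N-1}\,d\beta}{4-\beta^{2N}}.$$
Sum the residues over the $2M$ points with $\beta=0$. The trace of $\alpha^i$ to the $\beta$-line vanishes unless $M\mid i$, and is a polynomial in $\beta^N$. As $j>0$, the sum vanishes unless $j=N$. In that case $|i|<2M$, and the trace of $\alpha^{\pm M}$ vanishes at $\beta=0$. Hence, up to a constant,

> $Q(u;\eta,\zeta)$ is the coefficient of $\alpha^0\beta^N$ in $u\eta\zeta$.

Put $\nabla=(0,N)-\Delta=\{(i,j):N|i|\le Mj,\ j\le N\}$. The points $(\pm M,N)$ are not in $I+I$. Every other lattice point $(i,j)\in\nabla$ has $|i|\le M-1$. Since $r_{j_1}+r_{j_2}\ge M-1$ when $j_1+j_2\le N$, it has the following property.

> $(*)$ For every splitting $j=j_1+j_2$ into positive integers, $(i,j)$ is a sum of points of $I$ in rows $j_1$ and $j_2$.

So the kernel of $u\mapsto Q(u;\cdot,\cdot)$ on $W$ has basis $\alpha^i\beta^{N-1}$ ($|i|\le r$) and $\alpha^{-M}$. These are multiples of $S_if$ and $Ef$. It remains to determine the possible symmetric functions
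$$\nu(v,v',v'')=Q(a(x^v);x^{v'},x^{v''}).$$

Such a function vanishes unless all three pair sums lie in $\nabla$. It is unchanged by a *move*, which replaces two of the points by two points of $I$ with the same sum.

Take a triple with $\nu\ne0$ and sum $(i,j)$. By $(*)$, one move puts a point in row $1$. Thus $j\le N+1$, and a second move gives rows $(1,1,j-2)$. Two more moves give any three positive rows with sum $j$. Triples with the same rows and the same sum are joined by horizontal moves. Hence each sum $(i,j)$ contributes at most one dimension to the space of functions $\nu$.

We now restrict $(i,j)$, assuming $i\ge0$ by symmetry. Since $r_1>r_{N-1}$, some $h$ has $r_h>r_{h+1}$, that is, $r_h+r_{N-1-h}\ge M$. So every integer in $[2,N-1]$ splits as $j_1+j_2$ with $r_{j_1}+r_{j_2}\ge M$.

Let $t\ge1$ satisfy $2\le j-t\le N-1$, and split $j-t$ in this way. Move the triple to rows $(j_1,j_2,t)$ and push the third point as far left as possible. The first two abscissas then add up to $\min(i+r_t,\ r_{j_1}+r_{j_2})$. This must be at most $M(j-t)/N<M$. Therefore
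$$N(i+r_t)\le M(j-t). \tag{8}$$
Equivalently, $Ni+M(N-j)\le\delta_t$, where $\delta_t\in[1,N-1]$ is the residue of $-Mt$ modulo $N$. There are three cases.

* **$j<N$.** Then $N\ge4$, and (8) gives $r_t\le r_{t+N-j}$ for $1\le t\le j-2$. So $r_1=r_2=\dots=r_{N-2}$. Then $r_{N-1}=M-1-r_2=r_{N-2}=r_1$, which is false.
* **$j=N$.** Taking $t=1$ gives $i=0$.
* **$j=N+1$.** Then $Ni-M\le\delta_t$ for $2\le t\le N-1$. Either one of these $\delta_t$ equals $1$, or $\delta_1=1$ and $Ni-M\equiv1\pmod N$. In both cases $Ni\le M+1$.

So the only possible sums are $(0,N)$ and $(i,N+1)$ with $|i|\le r'$. They are realized by $s=1$ and $s=\alpha^{-i}/\beta$. The resulting functions are nonzero on the triples $(0,1),(0,1),(0,N-2)$ and $(i,1),(0,1),(0,N-1)$ respectively. ∎

**Lemma 3.** *The very general fibre of $\mathcal J$ is a simple abelian variety.*

*Proof.* Suppose not. By Poincaré reducibility and Baire's theorem, on the universal cover of $\mathcal B^\circ$ there is a constant self-adjoint idempotent $e\ne0,1$ of rational cohomology that preserves the Hodge structure everywhere. At the Fermat point, $e$ is then a nonscalar endomorphism of $V$ with $Q(u;e\eta,\zeta)=Q(u;\eta,e\zeta)$. We show that every solution of these equations is scalar.

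The equations are $\mathbb Z^2$-homogeneous. So we may assume $ex^v=e_vx^{v+m}$ for some $m\in\mathbb Z^2$, with $e_v=0$ unless $v+m\in I$. They then say that $e_v=e_{v'}$ whenever $v+v'+m\in\nabla$.

Suppose $e_v=c\ne0$ and $v+m=(i,j)$. Then $e_\bullet=c$ on all of row $N-j$. Applying this twice, $e_\bullet=c$ on the row of $v$. Also $e_{(-i,1)}=c$, so $e_\bullet=c$ on row $1$. This forces $m=(0,m_2)$ with $m_2\ge0$.

Pairing $(0,1)$ with $(0,t)$ now gives $e_\bullet=c$ on every row $t\le N-1-m_2$. So $r_{t+m_2}\ge r_t$ for these $t$. As $r_1>r_{N-1}$, we get $m=0$ and $e=c$. ∎

## 4. Rational invariants

The polar divisor of an $X$-invariant rational tensor on $\mathcal J$ is invariant under the flow. By Lemma 3, the orbits are Zariski dense in very general fibres. So the tensor is holomorphic over a dense open subset of $\mathcal B^\circ$. In particular, rational first integrals lie in $K$.

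Use local coordinates $(b,z_1,\dots,z_g)$ on $\mathcal J$, where $b\in\mathcal B^\circ$ and $z$ is taken modulo $\mathbb Z^g+\tau(b)\mathbb Z^g$. We use the following fact twice. If a holomorphic function of $z$ is $\mathbb Z^g$-periodic and changes by constants under $\tau\mathbb Z^g$, then it is constant. Indeed, its derivatives are periodic, hence constant, hence zero.

**Vector fields.** Let a holomorphic field project to $\xi$ on the base. Its $z$-components change by $(\xi\tau)n$ under $z\mapsto z+\tau n$. So $\xi\tau=0$. By Lemma 2, and the kernel computation in its proof, $\xi$ is a combination of $E$ and the $S_i$. Thus the field is a $K$-combination of $E$, $S_i$ and $Y_v$. Since $[E,X]=X$, it commutes with $X$ exactly when $E$ does not occur.

**Bivectors.** Let $P$ be invariant. For $F\in K$, the field $P\,dF$ commutes with $X$. So the projection of $P$ to the base, its *horizontal part*, has the form $\frac12\sum h_{il}S_i\wedge S_l$. Subtract this invariant bivector. Then
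$$P\,dF=\sum_v a_v(F)\,Y_v$$
for rational vector fields $a_v$ on $\mathcal B$. Call the linear map $a:x^v\mapsto a_v$ the *symbol* of $P$, and put $a_i=a(\omega_i)$.

Under $z\mapsto z+\tau n$, the bracket $\{z_i,z_j\}$ changes by $\sum_l(a_j\tau_{il}-a_i\tau_{jl})n_l$. Hence $\{z_i,z_j\}$ depends only on $b$, and $a$ is a symmetrizer. This is the cubic condition of [DM]. So $a$ has the form (7), with coefficients in $K$. The symbol determines $P$ up to a $K$-combination of the $Y_v\wedge Y_{v'}$.

Conversely, every symmetrizer over $K$ is a symbol. Locally, $\sum a_i\wedge\partial_{z_i}$ is the only holomorphic bivector with no horizontal part and symbol $a$ that changes sign under $z\mapsto-z$. So these local bivectors glue. The result is algebraic by relative GAGA, because $\mathcal J\to\mathcal B^\circ$ is proper and the symbol map is algebraic. Define $\pi_i$ to be the bivector so obtained from the symbol $\omega\mapsto[\alpha^i\omega/\beta]$.

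**Invariance.** For constant $\omega,\eta\in V$, define $\Gamma(\omega,\eta)\in V\otimes K$ by requiring, for all periods,
$$a(\omega)\operatorname{Per}(\eta)-a(\eta)\operatorname{Per}(\omega)=\operatorname{Per}(\Gamma(\omega,\eta)).$$
The contributions of $s\omega$ and $s\eta$ cancel. So by (5),
$$\Gamma(x^v,x^{v'})=(\theta_{\lambda_{v'}}+\mu_{v'}d_v)x^v-(\theta_{\lambda_v}+\mu_vd_{v'})x^{v'}. \tag{9}$$
The one exception is that, when $v'=v_0$ and $\sigma\neq0$, the correction in $[sx^{v_0}]$ may add a multiple of $x^v$, and symmetrically for $v=v_0$.

Write $X=\sum\xi_i(b)\partial_{z_i}$. Then $X$ preserves $P$ if and only if $a_i\xi_j=a_j\xi_i$ for all $i,j$. Expand $\eta=\sum\operatorname{Per}_i(\eta)\omega_i$, where the $\operatorname{Per}_i$ are the normalizing periods. By Lemma 1, $\sum\operatorname{Per}_i(\eta)\xi_i$ is, up to sign, the $x^{v_0}$-coefficient of $\eta$, hence constant. Differentiate this along $a(\omega)$ and antisymmetrize in $\omega,\eta$. The invariance condition becomes $\Gamma(\omega,\eta)\in V'\otimes K$. By (9), this says
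$$\mu_v=0\quad\text{for all }v\ne v_0 .$$
We write $\mu$ for $\mu_{v_0}$. The terms $\lambda_v$ are the symbols of combinations of $S_i\wedge Y_v$, and the term $\mu$ is the symbol of $\pm\mu E\wedge X$.

**The symbol of $\pi$.** The bracket $\pi$ is invariant and annihilates $df_0$. The $S_if_0=\alpha^if_1$ are independent, so $\pi$ has no horizontal part. The equation $a_wf_0=0$ gives $\sigma=0$ by (4). Then $\lambda_vf_1+\mu_vEf_0=0$. The coefficient of $\alpha^{-M}$ gives $\mu_v=0$, and then $\lambda_v=0$.

So $\pi\,dc_v=s_0Y_v$. Since $X$ has a Hamiltonian proportional to $c_{v_0}$, the factor $s_0$ is a nonzero constant. Rescale $\Pi$ and $\pi$ so that $s_0=1$. Then $X_v=Y_v$, and $\pi$ has symbol $a_v=\partial_v:=\partial/\partial c_v$.

This proves Theorem A, except for the statement on polynomial first integrals, which is Lemma 5(i) below.

## 5. Polynomial invariants

Call a point of $\mathcal P$ *good* if at most one lowest coefficient $A_{m,-k_m}(n)$ vanishes, and all eigenspaces of $L(\alpha)$ are one-dimensional for all $\alpha\in\mathbb C^*$.

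**Lemma 4.** *The points that are not good lie in a set of codimension at least $2$. At good points, $\mathcal P\to\mathcal B$ is a submersion and the $X_v$ are linearly independent.*

*Proof.* **Codimension.** Consider sequences $\psi:\mathbb Z\to\mathbb C^2$ that span $\mathbb C^2$ and satisfy $\psi(n+N)=\alpha\psi(n)$. Stratify them by their zeros and by the ranks $\rho(n)$ of the pairs $\psi(n-1),\psi(n)$.

Each stratum has dimension at most $\sum_{n=1}^N\rho(n)$. To see this, choose the vectors successively, starting at a zero or at a site with $\rho=2$. Each choice has $\rho(n)$ parameters or fewer, except that a step from zero to nonzero has one more. This is balanced by the steps from nonzero to zero, which have one less.

For a given $\psi$, prescribing $L_m\psi$ imposes at least $\sum\rho(n)$ conditions on $L_m$. Two independent eigenvectors of $L(\alpha)$ with eigenvalue $\beta\ne0$ give such a sequence $\psi_m$ for every $m$. So the variety of all $(\alpha,\beta,(\psi_m),(L_m))$ has dimension at most $\dim\mathcal P+2$. The group $GL_2$ acts freely on its fibres over $\mathcal P$, so its image has codimension at least $2$.

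For $\beta=0$, fix $\alpha$ and suppose $\dim\ker L(\alpha)\ge2$. One possibility is that some $L_m(\alpha)$ has corank at least $2$. This has codimension at least $4$, by the same count.

Otherwise some product $L_{m-1}\cdots L_0$ is singular at $\alpha$, and $L_m$ kills a nonzero vector $\psi$ in its image. Singularity is one condition, and the line through $\psi$ has at most $N-2$ parameters. The equation $L_m\psi=0$ imposes $N$ conditions, because a nonzero solution cannot have $2k_m$ consecutive zeros. So the codimension is at least $3$ for each $\alpha$, and at least $2$ in total.

**Submersion.** By Newton's identities, we may replace the $c_v$ by the functions $\operatorname{Tr}(\alpha^iL^j)/j$ with $0<j<N$ and $N|i|<Mj$. Suppose a combination of these and of the functions $\operatorname{Tr}(h_m\det L_m)/N$ has zero differential at a good point. Here $h_m(\alpha)$ has exponents in $(-k_m,k_m]$. Let $G(\alpha,\beta)$ be the corresponding combination of the $\alpha^i\beta^j$.

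The gradient $\Phi_m$ with respect to $L_m$ satisfies
$$L_m\Phi_m=G(\alpha,L^{(m+1)})+h_m\det L_m,\qquad \Phi_mL_m=G(\alpha,L^{(m)})+h_m\det L_m .$$
Vanishing of the differential means that $\Phi_m=\Phi_m^++\Phi_m^-$, with $T$-degrees $>k_m$ and $\le-k_m$ respectively. Then $(L_m\Phi_m)_{>0}=L_m\Phi_m^+$ and $(\Phi_mL_m)_{>0}=\Phi_m^+L_m$. Hence
$$G(\alpha,L^{(m+1)})_{>0}\,L_m=L_m\,G(\alpha,L^{(m)})_{>0},$$
and $G(\alpha,L)_{>0}$ commutes with $L$.

At a good point, the commutant of $L$ has basis $\alpha^iL^j$ with $0\le j<N$. The extreme $T$-degrees of $\alpha^iL^j$ are exactly $Ni\pm Mj$. For either sign, these degrees are pairwise distinct. So $G(\alpha,L)_{>0}$ involves only monomials with $Ni>Mj$, and $G(\alpha,L)_{\le0}$ only monomials with $Ni\le-Mj$. Thus $G=0$.

Now $L_m\Phi_m^\pm$ is scalar, so $\Phi_m^\pm=h_m^\pm\operatorname{adj}L_m$. The $h_m^\pm$ are Laurent polynomials, because $\operatorname{adj}L_m(\alpha)\ne0$ for $\alpha\ne0$. The extreme degrees of $\operatorname{adj}L_m$ are exactly $\pm(N-1)k_m$, because the extreme terms of $L_m$ have corank at most $1$. So $h_m^+$ has exponents $>k_m$, and $h_m^-$ has exponents $\le-k_m$. Thus $h_m=0$.

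**Independence.** We use a standard volume-form argument (cf. [OR]). By §4, $\pi$ has generic rank $2g$. So the contraction of $\pi^{\wedge g}$ with the standard volume form equals $F\Theta$, where $\Theta$ is the wedge of the differentials of the $2M$ coefficients of the $p_m$.

The form $\Theta$ does not vanish at good points, so $F$ is a polynomial. The volume form and $\Theta$ both have degree $\sum_mN(1+\dots+2k_m)$, so $F$ is a nonzero constant. At good points the kernel of $\pi$ is therefore spanned by those $2M$ differentials, and the $\pi\,dc_v$ are independent. ∎

**Lemma 5.** *(i) An element of $K$ that is polynomial on $\mathcal P$ lies in $R$.*

*(ii) If a $K$-combination of the $X_v$, or of the $X_v\wedge X_{v'}$, is polynomial, then its coefficients lie in $R$.*

*(iii) Let $P$ be a polynomial invariant bivector with no horizontal part. Then the $a_v$ are polynomial vector fields on $\mathcal B$, and $s,\lambda_v,\mu$ have coefficients in $R$.*

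*Proof.* (i) Write the element in lowest terms. An irreducible factor of the denominator vanishes on a hypersurface of $\mathcal P$, hence at a good point. By submersivity, the numerator vanishes on an open piece of the corresponding hypersurface of $\mathcal B$. This is a contradiction.

(ii) The coefficients are regular outside codimension $2$, so (i) applies.

(iii) The first claim follows from (ii). For $v=(0,1)$, the $\beta^{N-1}$ coefficient of (7) shows that $\lambda_v$ is polynomial. Hence so is $s$, and then so is every $\lambda_v$ with $v\ne v_0$.

For $v=v_0$, eliminate $\lambda_{v_0}$ using the same coefficient. This shows that
$$\mu\big(Ef-\tfrac1N(Ef_{N-1})f_\beta\big)$$
is polynomial. In the parenthesis, the coefficient of $\alpha^{-M}$ is a nonzero multiple of $\prod p_m(0)$. The coefficient of $\alpha^0\beta$ is a nonzero polynomial in the $c_v$. These are coprime, so $\mu\in R$. Then $\lambda_{v_0}$ is polynomial too. ∎

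## 6. Proof of Theorem B(a)

Assume $N\kappa\ge M+1$. Homogeneous components of an invariant bivector are invariant. So let $P$ be invariant, polynomial and homogeneous of degree $d\le0$.

Give $\alpha$ degree $N$. Let $\mathfrak a\subset R[\alpha]$ be the ideal generated by the products of all but one of the $p_m(\alpha)$. By the Leibniz rule,
$$\alpha^M\,\xi f_0\in\mathfrak a\quad\text{for every polynomial vector field $\xi$ on $\mathcal B$.} \tag{10}$$
Use $y_m=p_m(\alpha)$ as a variable in place of $p_m(0)$. Then $\mathfrak a$ is a monomial ideal in the $y_m$. So $\alpha$ and $\alpha^{r_1}f_1$ are not zero divisors modulo $\mathfrak a$. Nonzero homogeneous elements of $\mathfrak a$ have degree at least $2N\kappa\ge2M+2$.

**The horizontal part vanishes.** By Lemma 5(i), $P\,dc_{(l,N-1)}$ projects to a polynomial vector field on $\mathcal B$, namely $N\sum_ih_{li}S_i$. By (10), the polynomial
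$$H=\sum h_{il}\,\alpha^{i+r}\alpha'^{\,l+r}\in R[\alpha,\alpha']$$
lies in both $\mathfrak a(\alpha)$ and $\mathfrak a(\alpha')$. Its degree is $d+2M+2Nr\le4M-2$.

Put $y_m'=p_m(\alpha')$ and $q_m=(y_m-y_m')/(\alpha-\alpha')$. Use $y_m,q_m$ as variables in place of the two lowest coefficients of $p_m$. Both ideals are homogeneous in each pair $(y_m,q_m)$. Consider a nonzero multihomogeneous component of $H$.

* If it omits some pair $(y_m,q_m)$, it is divisible by $\prod_{m'\ne m}y_{m'}y'_{m'}$. Its degree is then at least $4N\kappa$.
* Otherwise each of its monomials contains all but at most one $y_m$, and contains $y_m$ or $q_m$ for the remaining index. Its degree is then at least $N(2M-1)$.

Both bounds exceed $4M-2$. So $H=0$.

**The symbol.** Lemma 5(iii) now applies. We have
$$\deg\mu=d-1,\qquad \deg(\alpha^r\lambda_v)=d-d_v+M+Nr,\qquad \deg(\alpha^{r'}\sigma)\le2M+1 .$$
So $\mu=0$. For $v=(0,1)$ we have $d_v\ge2M>M+Nr$, so $\lambda_v=0$ and $a_vf_0=\sigma$. By (10), $\alpha^{r'}\sigma\in\mathfrak a$, and the degree bound gives $\sigma=0$.

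For every $v$ we now have $a_vf_0=\lambda_vf_1$. So $\alpha^r\lambda_v\in\mathfrak a$, and $\lambda_v=0$ by degree.

The coefficient $s_0\in R$ has degree $d$, so it is constant. Finally, $P-s_0\pi$ is a combination of the $X_v\wedge X_{v'}$. Its coefficients lie in $R$ and have negative degree, so $P=s_0\pi$.

For the last assertion of (a), if $X=P\,dF$ with $P$ homogeneous and $F$ polynomial, then $\deg P\le0$. ∎

## 7. Proof of Theorem B(b)

Assume $N\kappa>M+1$, that is, $\kappa>r'$. Then $r'<r_1$. Indeed, equality would give $N(r+1)=M+1$ and $M=2r+2$. This forces $(N,M)=(3,2)$, where $\kappa\le1=r'$.

Let $P$ be a partner of $\pi$.

**Step 1: the horizontal part vanishes.** Apply the compatibility identity to two functions on the base and a coordinate $z_i$. It says that the horizontal part of $P$ is preserved by the fields $\partial_{\omega_i}$ of the symbol of $\pi$. So the distribution spanned by these fields contains the $\partial_v$, and it is convenient to evaluate the identity on $\frac12\sum h_{il}S_i\wedge S_l$ directly.

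The shear $\beta\mapsto\beta+t\alpha^i$ changes the symbol $s=1$ of $\pi$ into $s=1\pm t\alpha^i/\beta$. Thus the Lie derivative of $\pi$ along $S_i$ has symbol $\pm\alpha^i/\beta$. The component of the Schouten bracket $[\pi,P]$ with two base directions and the direction $X_v$ is therefore
$$\tfrac12\sum(\partial_vh_{il})\,S_i\wedge S_l\ \pm\sum h_{il}\,(\alpha^ix^v/\beta)\wedge S_l=0 .$$
Hence $\sum_ih_{il}\alpha^ix^v/\beta\in U_rf_\beta$ for all $l$ and $v$. The left side has no $\beta^{N-1}$ term, so $h_{il}=0$.

**Step 2: the Jacobi identity.** Consider an invariant Poisson bivector with no horizontal part. The Jacobi identity for $F\in K$, $z_i$, $z_j$ says $[a_i,a_j]=0$. Expanding in the basis $\omega_i$ gives
$$[a(\omega),a(\eta)]=a(\Gamma(\omega,\eta)). \tag{11}$$

For $v\ne v_0$ put $\chi_v=a_v(s)-s_0\lambda_v/\beta$. Write it as $\chi_v^0+\chi_v^1/\beta$, with $\chi^0_v\in K$ and $\chi^1_v\in U_{r'}$. Apply (11) to $f$, using (9) and the identity
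$$h\,\partial_\beta(s\omega)=hs_0\omega/\beta+s\,\theta_h\omega .$$
This gives, for some $h\in U_r$ depending on $v$,
$$\chi_vx^w-\chi_wx^v=hf_\beta .$$

First take $v=(0,2)$. The $\beta^0$ coefficient and (4) give $h=0$. The other coefficients give $\chi_w^0=0$ and $\chi^1_w=\chi^0_v\alpha^{-r_1}$. Since $r'<r_1$, we get $\chi_w=0$. For any $v\neq v_0$, the $\beta^{N-1}$ coefficient now gives $h=0$, so $\chi_v=0$.

Apply this conclusion to $P+t\pi$ for all $t$. For $v\ne v_0$ we obtain
$$\partial_vs_0=0,\qquad \lambda_v=\partial_v\sigma,\qquad (a_v-s_0\partial_v)\sigma=0. \tag{12}$$

**Step 3: $\sigma=0$.** Give *weight* $1$ to the $c_v$ with $v\ne v_0$, and weight $0$ to the other generators of $R$. With sums over $v\ne v_0$, put
$$f'=\sum c_vx^v,\qquad \mathcal E=\sum c_v\partial_v,\qquad \xi=\sum c_v(a_v-s_0\partial_v).$$
By Lemma 5 and (12), $\xi$ is a polynomial vector field satisfying
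$$\xi\sigma=0,\qquad \xi f=\sigma f'/\beta+(\mathcal E\sigma)f_\beta .$$

Suppose $\sigma\ne0$, and let $\sigma^*$ be its part of highest weight $e\ge0$. Then $\xi f$ has weight at most $e+1$. So do the $\xi p_m$, which are obtained from $\xi f_0$ by solving a linear system with coefficients of weight $0$. Thus $\xi$ raises weight by at most $e+1$.

Let $D$ be the component of $\xi$ that raises weight by exactly $e+1$. Writing $f_1'$ for the coefficient of $\beta$ in $f'$, we have
$$Df'=0,\qquad D\sigma^*=0,\qquad Df_0=(e+1)\sigma^*f_1' .$$
Also $Dc_{v_0}$ is a polynomial in the coefficients of $\sigma^*$ and $f'$. So $D^2f=0$.

Along a complex trajectory of $D$, the polynomial $f$ is therefore affine in the time $t$. The roots of the monic factors $p_m$, and hence their coefficients, are then bounded by a polynomial in $|t|$. Since $D$ is a polynomial vector field, the trajectory continues along every path in $\mathbb C$. It is thus entire, and by the growth bound it is polynomial in $t$. So in $\mathbb C[t,\alpha]$,
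$$\prod_mp_m(t,\alpha)=\prod_mp_m(0,\alpha)-t(e+1)\alpha^M\sigma^*f_1' .$$

The right side has degree at most one in $t$. So all but at most one of the factors are independent of $t$, and their product divides $\alpha^M\sigma^*f_1'$. At a general initial point, $\sigma^*\ne0$ and the $p_m$ share no root with $\alpha$ or $f_1'$. Hence $\sigma^*\in U_{r'}$ has at least $2\kappa$ nonzero roots. This contradicts $\kappa>r'$.

**Step 4: conclusion.** By (12), we now have $a_v=s_0\partial_v$ for $v\ne v_0$. Put $\lambda=\lambda_{v_0}$. Apply (11) for $P+t\pi$ to the pair $x^w,x^{v_0}$, and evaluate on $f$. By (9), the coefficient of $t$ is
$$(\partial_w\lambda)f_\beta+(\partial_w\mu)Ef+(\lambda/\beta-\partial_{v_0}s_0)x^w=0 .$$
The coefficient of $\alpha^{-M}$ gives $\partial_w\mu=0$. The coefficient of $\beta^{N-1}$ then gives $\partial_w\lambda=0$. So $\lambda=0$ and $\partial_{v_0}s_0=0$.

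Thus $s_0$ is a Casimir of $\pi$, and $P$ has the same symbol as $s_0\pi\pm\mu E\wedge X$. By Lemma 5, $P$ has the form (2). ∎

## 8. Proof of Theorem B(c)

Assume $N\kappa\le M+1$. We use a variant of the classical shift of argument.

Rotate the factors so that $L_*=L_{\ell-1}$ has the largest order $k_*=M-\kappa$, and write $L=L_*L'$. The operator $\operatorname{adj}L'$ lies in $\mathcal D_{(N-1)\kappa}\subset\mathcal D_{k_*+1}$. Enlarge $\mathcal M$ to $\mathcal M'$ by allowing $L_*\in\mathcal D_{k_*+1}$. On $\mathcal M'$ consider the flow
$$\varphi_t:\ L_*\longmapsto L_*+t\operatorname{adj}L' .$$
Its generator $Z$ has degree $N\kappa-M$ and satisfies $Zf=-(\det L')f_\beta$.

**The adjugate is anti-Poisson.** Let $\Lambda^\vee=\operatorname{adj}\Lambda$ and $G=\nabla(F\circ\operatorname{adj})$. With the scalar $c=\operatorname{tr}(\Lambda^\vee\nabla F)$ we have
$$\Lambda G=c-\nabla F\,\Lambda^\vee,\qquad G\Lambda=c-\Lambda^\vee\nabla F .$$
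Substitute these in (3). Since $\det\Lambda$ is conserved,
$$\dot\Lambda^\vee=\Lambda^\vee\mathbf r(\nabla F\Lambda^\vee)-\mathbf r(\Lambda^\vee\nabla F)\Lambda^\vee,$$
which is the negative of (3).

The bracket $\Pi$ is quadratic, so $(\varphi_t)_*\Pi$ has degree at most two in $t$. Its $t^2$ term occurs only in brackets of two coefficients of $L_*$. That term is the Sklyanin tensor at $\operatorname{adj}L'$ plus the push-forward under $\operatorname{adj}$ of the tensor at $L'$. These cancel. Hence
$$(\varphi_t)_*\Pi=\Pi+t\,\Pi'$$
is a Poisson pencil.

### The case $N\kappa<M$

Here $(N-1)\kappa<k_*$, so $\varphi_t$ preserves $\mathcal M$ and all leading coefficients. It also commutes with $\mathbf G$. So $(\varphi_t)_*\pi=\pi+tP$ is a polynomial Poisson pencil on $\mathcal P$.

Under (1), $\operatorname{adj}L'$ satisfies the same equation as $L_*$. So $\varphi_t$ commutes with $X$, and $P$ is a partner.

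The flow $\varphi_t$ shears the curve by $t\det L'$, whose coefficients are Casimirs. So $P$ has symbol $s=-\det L'/\beta$, and it is nontrivial. Let $F\in R$ be the coefficient of $x^{v_0+(\kappa,-1)}$ in $f$. Since $v_0$ is the rightmost point of its row, $a_v(F)=\pm\delta_{v,v_0}$. Hence $P\,dF=\pm X$.

### The case $N\kappa=M+1$

Here we obtain $P$ by Hamiltonian reduction. "Leading coefficients" still means the coefficients of $T^{k_m}$ in $L_m$.

Let $\mathfrak h$ be the abelian Lie algebra spanned by all infinitesimal gauge transformations, the rescaling of $L_*$, and the grading field $E$, which fixes the leading coefficients. It preserves $\Pi$, and $Z$ is an eigenvector for it. Let $\mathfrak h'$ be the centralizer of $Z$ in $\mathfrak h$. It contains the Lie algebra of $\mathbf G$.

Since $[E,Z]=Z$, the algebra $\mathfrak h'$ is a complement to $E$. So it acts locally simply transitively on the leading coefficients. Each monomial on $\mathcal P$ therefore extends to an $\mathfrak h'$-invariant function near $\mathcal P$ in $\mathcal M'$, by multiplying it by suitable powers of the leading coefficients.

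**Reduction.** The subspace $\mathcal M\subset\mathcal M'$ is cut out by the coefficients $y$ of $T^{\pm(k_*+1)}$ in $L_*$. Let $y^\vee$ be the corresponding coefficient of $\operatorname{adj}L'=(\det L')L'^{-1}$. It is a Casimir divided by a product of extreme coefficients, one from each factor of $L'$.

Add the Hamiltonian fields of the logarithms of these coefficients and of $y$, as given in §2. Their site indices match cyclically, because $k_*+1+\kappa=N\kappa$. So $\log(y/y^\vee)$ generates a gauge transformation $\zeta$ in which every generator is a single $\varepsilon_n$. In particular $\zeta\in\mathfrak h'$.

On $\{y+ty^\vee=0\}$ we have $d(y+ty^\vee)=-ty^\vee\,d\log(y/y^\vee)$. Pushing forward by $\varphi_t$ gives
$$(\Pi+t\Pi')\,dy=-ty^\vee\zeta\quad\text{on }\mathcal M .$$
So among the $\mathfrak h'$-invariant functions, those vanishing on $\mathcal M$ form a Poisson ideal. The pencil therefore reduces to a polynomial Poisson pencil on $\mathcal P$. At $t=0$ the reduction is $\pi$, since the extensions are $\mathbf G$-invariant. Write the pencil as $\pi+tP$. Then $P$ has degree $1$.

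**Invariance.** If $F$ is a Casimir of $\Pi$, then $F\circ\varphi_{-t}$ is a Casimir of $\Pi+t\Pi'$. Hence
$$\Pi'\,dF=\Pi\,d(ZF). \tag{13}$$
Let $F_\pm$ be the coefficient of $\alpha^{\pm M}$ in $f_0$. By (13),
$$\Pi'\,d\log F_+=\Pi\,d(ZF_+/F_+).$$
This field preserves $\Pi'$, is tangent to $\mathcal M$, and is $\mathfrak h'$-invariant. In the present case $v_0=(M-\kappa,1)$, so the invariant function $ZF_+/F_+$ restricts to $\pm c_{v_0}$ on $\mathcal P$. The field thus reduces to $\pm X$, and $X$ preserves $P$.

**Nontriviality.** On $\mathcal M$, the invariant extension of $F_-$ is $F_-$ times powers of $F_+$ and of the $C_m$ with $m<\ell-1$. These $C_m$ are Casimirs of the whole pencil. On $\mathcal P$ we have $ZF_-=\pm c_w\prod_{m<\ell-1}p_m(0)$. So (13) gives
$$P\,dF_-\equiv\pm\Big(\prod_{m<\ell-1}p_m(0)\Big)X_w\pmod{K X}.$$
But $F_-$ is a Casimir of $\pi$, so a trivial partner would send $dF_-$ to a multiple of $X$. Hence $P$ is nontrivial. ∎
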